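\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\textsc{Pinwheel Packing}\xspace}
\newcommand{\DPP}{\textsc{Dense Pinwheel Packing}\xspace}
\newcommand{\MS}{\textsc{Monotone 3-SAT}\xspace}

\title{A Simpler Proof That Dense Pinwheel Packing\\ Is Strongly NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In \PP we are given periods $a_1,\ldots,a_k$ and must run one task per
  time slot, forever, so that task $i$ is never absent from $a_i$ slots in a
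  row.  The \emph{dense} case is the case $\sum_i 1/a_i=1$.

  Kobayashi, Lin, and Swernofsky recently showed that \DPP is NP-complete for
  an explicit list of unary periods, and hence strongly NP-complete.  We give
  a simpler proof.  It reduces directly from monotone 3-SAT and needs neither
  a bounded-occurrence source problem nor a graph gadget.  A satisfying
  assignment is turned into a schedule by subdividing residue classes, so no
  pair of tasks has to be checked for a collision.
\end{abstract}

\section{Introduction}

Holte, Mok, Rosier, Tulchinsky, and Varvel~\cite{Holte} posed the \PP problem
in 1989.  There are $k$ recurring tasks and one task can run in each time
slot.  Task $i$ has a period $a_i$ and must appear in every window of $a_i$
consecutive slots.  It therefore needs a fraction $1/a_i$ of the time, and a
schedule can exist only if
\[
  \sum_{i=1}^k\frac1{a_i}\le1 .
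\]
When equality holds the instance is \emph{dense}.  A dense instance leaves no
slack, and its schedules are exactly the partitions of $\Z$ into residue
classes with moduli $a_1,\ldots,a_k$.

The complexity of the problem depends on how the input is written.  Throughout
this paper each task has its own entry in the input, so a period shared by
many tasks is written out many times.

Mok, Rosier, Tulchinsky, and Varvel~\cite{Mok} gave a reduction from 3-SAT,
with polynomially bounded periods, to the variant in which task $i$ must recur
exactly every $a_i$ slots.  Their instances are not dense.  Kawamura and
Soejima conjectured that the dense problem is NP-complete for unary periods
\cite[Conjecture~19]{KS}.  Conditional lower bounds were obtained by Jacobs and
Longo~\cite{JL} and by Kobayashi and Lin~\cite{KL}.

Kleinberg and Mishra~\cite{KM} proved NP-hardness for binary periods by padding
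the instances of~\cite{Mok} to density one.  The obstacle they identify is that
the gaps to be filled depend on the unknown satisfying assignment, and their
solution uses exponentially large periods.  (Without the density restriction,
the binary problem has since been shown to be
PSPACE-complete~\cite{Fotakis}.)

Kobayashi, Lin, and Swernofsky~\cite{KLS} then settled the conjecture.  Their
proof starts from bounded-occurrence 3-dimensional matching and passes, through
a graph gadget, to triangle partition in sparse tripartite graphs.  The
occurrence bound is what keeps their periods polynomial.  To build a schedule,
they cut a grid into three regions for each chosen triangle and verify
disjointness for five kinds of pairs of tasks.  We prove their theorem without
any of these steps.

\begin{theorem}[Main theorem; first proved in \cite{KLS}]\label{thm:main}
  \DPP is NP-complete when the input is an explicit list of periods written in
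  unary.  In particular, the problem with binary periods is strongly
  NP-complete.
\end{theorem}

Our reduction gives each literal $\ell$ of a monotone formula a prime $p_\ell$.
Each variable $x$ owns one residue class of the timeline, which we view as a
grid with $p_x$ rows and $p_{\bar x}$ columns.  A clause containing $x$
receives as many cells of this grid as there are in a row, and a clause
containing $\bar x$ receives as many as there are in a column.

The point is that a clause receives these cells \emph{whether or not its
literal is true}.  The truth value decides only whether they form a whole row
or column.  Each clause has one \emph{witness} task, which fits inside a whole
row or column, and \emph{filler} tasks, which fit in any of its cells.  The
amount of padding thus does not depend on the assignment.  Moreover, the
padding of a clause involves only the six primes of its own variables, however
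often those variables occur elsewhere.

Several ingredients come from earlier work.  The use of one prime per literal,
with variable and clause periods formed from products of these primes, is due
to Mok et al.~\cite{Mok}; see the account in \cite[Section~4]{KM}.  The plan of
padding a satisfiability reduction to density one is that of~\cite{KM}.
From~\cite{KLS} we take the terms marker, witness, and color, the pigeonhole
argument on colors, and the device of completing a witness by tasks of longer
period to a block of fixed density.  What we add is the allocation of cells
just described and the use of monotone formulas.  Our output is larger than
that of~\cite{KLS}: its unary length has degree $13$ rather than $8$ in the
size of the respective source instance, up to logarithmic factors.  The degree
plays no role in Theorem~\ref{thm:main}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model and recalls why dense schedules consist
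of residue classes.  Section~\ref{sec:reduction} presents the source problem
and the reduction.  Soundness is shown in Section~\ref{sec:soundness} and
completeness in Section~\ref{sec:completeness}, and Section~\ref{sec:size}
bounds the output.  Appendix~\ref{app:source} recalls the substitution that
makes a formula monotone.

\section{The problem and dense rigidity}\label{sec:model}

\subsection{Instances and schedules}

An instance is a list $A=(a_1,\ldots,a_k)$ of $k\ge1$ positive integers, one
for each task.  Written in unary, it has length $k+\sum_i a_i$.  The
\emph{density} of a collection of tasks is the sum of the reciprocals of their
periods.

\begin{definition}[Feasibility]
  The instance $A$ is \emph{feasible} if there is a map
  $\sigma:\Z\to\{1,\ldots,k\}$ such that, for each $i$, every set of $a_i$
  consecutive integers meets $\sigma^{-1}(i)$.  \DPP is the problem of deciding
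  whether $A$ is feasible and has density one.
\end{definition}

\subsection{Rigidity of dense instances}

A \emph{class modulo $a$} is a set of the form $r+a\Z$.  The following lemma is
well known, and we include its proof.

\begin{lemma}[Dense rigidity]\label{lem:rigidity}
  An instance of density one is feasible if and only if each task $i$ can be
  given a class modulo $a_i$ so that these classes are pairwise disjoint.
\end{lemma}

\begin{proof}
  Put $L=\prod_i a_i$, so that $\sum_i L/a_i=L$.  Pairwise disjoint classes then
  occupy all $L$ residues modulo $L$, and so define a feasible schedule.

  Conversely, let $\sigma$ be a feasible schedule.  Any interval of length $L$
  splits into $L/a_i$ windows of length $a_i$, so it contains task $i$ at least
  $L/a_i$ times.  These lower bounds sum to $L$, so they are all tight.  As the
  interval may start anywhere, every window of length $a_i$ contains task $i$
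  exactly once.  Shifting a window by one slot shows that $\sigma(t)=i$ if and
  only if $\sigma(t+a_i)=i$.  Hence $\sigma^{-1}(i)$ is a class modulo $a_i$.
\end{proof}

By the Chinese remainder theorem,
\begin{equation}\label{eq:crt}
  r+a\Z\ \text{ meets }\ r'+b\Z
  \quad\Longleftrightarrow\quad
  \gcd(a,b)\ \text{ divides }\ r-r'.
\end{equation}
It follows that \DPP is in NP for both unary and binary periods.  A certificate
lists one residue per task.  The verifier tests disjointness by~\eqref{eq:crt}
and tests the equation $\sum_iL/a_i=L$, whose terms have polynomially many
bits.

\section{Source problem and reduction}\label{sec:reduction}

\subsection{The source problem}

\begin{definition}
  An instance of \MS is a formula $F$ with $n\ge1$ variables and $m\ge1$
  clauses.  Each clause is a set of one, two, or three literals and is either
  \emph{positive} (no literal is negated) or \emph{negative} (every literal is
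  negated).  The question is whether some assignment makes at least one literal
  of every clause true.
\end{definition}

\begin{theorem}[Monotone satisfiability~\cite{Gold}]\label{thm:source}
  \MS is NP-hard.
\end{theorem}

This follows from the NP-hardness of 3-SAT by one substitution, given in
Appendix~\ref{app:source}.

\subsection{The reduction}

Assign the first $2n$ primes larger than $m$ to the $2n$ literals, and call the
prime $p_\ell$ of a literal $\ell$ its \emph{marker}.  Write $\bar\ell$ for the
negation of $\ell$ and $d_\ell$ for the number of clauses containing $\ell$.
For a clause $C$, put
\[
  P_C=\prod_{\ell\in C}p_\ell,
  \qquad
  Q_C=\prod_{\ell\in C}p_{\bar\ell}.
\]
For a variable $x$ and a clause $C$, define the integers
\begin{equation}\label{eq:counts}
  g_x=p_xp_{\bar x}-d_x\,p_{\bar x}-d_{\bar x}\,p_x,
  \qquad
  f_C=\sum_{\ell\in C}\frac{P_CQ_C}{p_\ell}-Q_C .
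\end{equation}
The instance $A(F)$ consists of the following tasks.
\begin{center}
  \begin{tabular}{ll}
    For each variable $x$: & $g_x$ \emph{anchors} of period $np_xp_{\bar x}$.\\[2pt]
    For each clause $C$:   & one \emph{witness} of period $nP_C$ and
                             $f_C$ \emph{fillers} of period $nP_CQ_C$.
  \end{tabular}
\end{center}
No clause contains both $x$ and $\bar x$, so $d_x+d_{\bar x}\le m$.  As all
markers exceed $m$, we get $d_x/p_x+d_{\bar x}/p_{\bar x}<1$, that is,
$g_x\ge1$.  Also $f_C\ge0$, because each term of the sum in~\eqref{eq:counts}
is at least $Q_C$.

\begin{proposition}[Density]\label{prop:density}
  The density of $A(F)$ is one.
\end{proposition}

\begin{proof}
  The anchors of $x$ and the tasks of $C$ have respective densities
  \[
    \frac1n\Bigl(1-\frac{d_x}{p_x}-\frac{d_{\bar x}}{p_{\bar x}}\Bigr)
    \qquad\text{and}\qquad
    \frac{Q_C+f_C}{nP_CQ_C}=\frac1n\sum_{\ell\in C}\frac1{p_\ell}.
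  \]
  When we sum over all variables and clauses, the terms of each literal $\ell$
  cancel, and $n\cdot\frac1n=1$ remains.
\end{proof}

\section{Soundness}\label{sec:soundness}

\begin{proposition}[Soundness]\label{prop:soundness}
  If $A(F)$ is feasible, then $F$ is satisfiable.
\end{proposition}

\begin{proof}
  Take pairwise disjoint classes as in Lemma~\ref{lem:rigidity}.  All periods
  are multiples of $n$, so the class of each task lies in a single class modulo
  $n$, which we call the \emph{color} of the task.  By~\eqref{eq:crt},
  \begin{equation}\label{eq:colors}
    \text{two tasks of periods $na$ and $nb$ with $\gcd(a,b)=1$ have
    different colors.}
  \end{equation}
  Select one anchor for each variable.  By~\eqref{eq:colors}, these $n$ anchors
  have $n$ different colors.  Every color is therefore the color of exactly one
  variable.  Make $x$ true if and only if the witness of some positive clause
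  has the color of $x$.

  Let $C$ be any clause, and let $x$ be the variable whose color its witness
  has.  By~\eqref{eq:colors}, $P_C$ is not coprime to $p_xp_{\bar x}$, so $C$
  contains $x$ or $\bar x$.  If $C$ is positive, it contains $x$, and $x$ is
  true by definition.  If $C$ is negative, it contains $\bar x$.  In that case
  $P_C$ is coprime to $P_D$ for every positive clause $D$.
  By~\eqref{eq:colors}, the witness of no such $D$ has the color of $x$, and so
  $x$ is false.  In both cases $C$ is satisfied.
\end{proof}

\section{Completeness}\label{sec:completeness}

The only fact we need is that, when $a$ divides $b$, a class modulo $a$ is a
disjoint union of $b/a$ classes modulo $b$.

\begin{proposition}[Completeness]\label{prop:completeness}
  If $F$ is satisfiable, then $A(F)$ is feasible.
\end{proposition}

\begin{proof}
  Fix a satisfying assignment, and give each variable its own class modulo $n$.

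  \paragraph{Dividing the class of a variable.}
  The class of $x$ splits into $p_xp_{\bar x}$ classes modulo $np_xp_{\bar x}$,
  which we call \emph{cells}.  Let $\ell\in\{x,\bar x\}$ be the true literal.
  The class of $x$ also splits into $p_\ell$ classes modulo $np_\ell$, each made
  of $p_{\bar\ell}$ cells.  Give one of these classes to each of the
  $d_\ell<p_\ell$ clauses containing $\ell$.  By~\eqref{eq:counts}, exactly
  $d_{\bar\ell}\,p_\ell+g_x$ cells are left.  Give any $p_\ell$ of them to each
  clause containing $\bar\ell$, and give one to each anchor of $x$.
  Figure~\ref{fig:grid} shows an example.

  \begin{figure}[t]
    \centering
    $\begin{array}{|c|c|c|c|c|}\hline
      C&C&C&C&C\\\hline
      D&D&D&\cdot&\cdot\\\hline
      \cdot&\cdot&\cdot&\cdot&\cdot\\\hline
    \end{array}
    \qquad\qquad
    \begin{array}{|c|c|c|c|c|}\hline
      D&C&C&C&C\\\hline
      D&C&\cdot&\cdot&\cdot\\\hline
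      D&\cdot&\cdot&\cdot&\cdot\\\hline
    \end{array}$
    \caption{The cells of $x$ for $p_x=3$ and $p_{\bar x}=5$, with one clause
      $C\ni x$ and one clause $D\ni\bar x$.  Rows are classes modulo $3n$,
      columns are classes modulo $5n$, and dots are anchors.  On the left $x$ is
      true, and on the right it is false.  The number of cells of each owner is
      the same on both sides.}
    \label{fig:grid}
  \end{figure}

  \paragraph{Dividing the share of a clause.}
  Let $R_C$ be the union of all cells given to the clause $C$.  For every
  literal $\ell\in C$, true or false, $C$ has received $p_{\bar\ell}$ classes
  modulo $np_\ell p_{\bar\ell}$.  This modulus divides $nP_CQ_C$, so $R_C$
  splits into
  \[
    \sum_{\ell\in C}p_{\bar\ell}\cdot\frac{P_CQ_C}{p_\ell\,p_{\bar\ell}}
    =Q_C+f_C
  \]
  classes modulo $nP_CQ_C$.  Some literal $\ell\in C$ is true.  Hence $R_C$
  contains a class modulo $np_\ell$, and inside it a class modulo $nP_C$.  Give
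  the latter to the witness of $C$.  This uses $Q_C$ of the classes just
  counted, and the other $f_C$ go to the fillers of $C$.

  \medskip
  Every task now has a class modulo its period, and no time slot has been given
  out twice.  By Proposition~\ref{prop:density} and Lemma~\ref{lem:rigidity},
  $A(F)$ is feasible.
\end{proof}

\section{Output size and proof of the main theorem}\label{sec:size}

Let $s=n+m$, and let $p$ be the largest marker.  The markers are among the first
$m+2n$ primes.  The $j$th prime is $O(j\log j)$ (see~\cite{RS}), so
$p=O(s\log s)$, and the markers can be found by trial division.  Every period is
$n$ times a product of at most six markers.  Each variable has at most $p^2$
tasks, and each clause has $1+f_C\le3p^5$ tasks.  Thus
\begin{equation}\label{eq:size}
  \max_i a_i\le np^6=O(s^7\log^6 s),
  \qquad
  s\le k\le np^2+3mp^5=O(s^6\log^5 s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
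  Membership in NP was shown in Section~\ref{sec:model}.  By~\eqref{eq:size},
  the list $A(F)$ has unary length $O(s^{13}\log^{11}s)$ and can be written down
  in polynomial time.  It is dense by Proposition~\ref{prop:density}.  By
  Propositions~\ref{prop:soundness} and~\ref{prop:completeness}, it is feasible
  exactly when $F$ is satisfiable.  Theorem~\ref{thm:source} now gives
  NP-hardness for unary periods.  Since the periods are polynomial in the number
  of tasks, the binary problem is strongly NP-complete.
\end{proof}

\section*{Use of AI}
This proof was found and written up by Claude, an AI model.

\appendix
\section{NP-hardness of Monotone 3-SAT}\label{app:source}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
  Satisfiability with at most three literals per clause is
  NP-hard~\cite{Karp}.  Given such a formula, introduce a new variable $y_x$ for
  each variable $x$, replace every occurrence of $\bar x$ by $y_x$, and then add
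  the clause $\{\bar x,\bar y_x\}$.  The old clauses become positive and the
  added ones are negative.  A satisfying assignment of the old formula extends to
  the new one by setting $y_x=\bar x$.  Conversely, in a satisfying assignment of
  the new formula, $\bar x$ is true whenever $y_x$ is, so the old formula is
  satisfied as well.
\end{proof}

\end{document}
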